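# Gluing formulae for Donaldson invariants of fibre sums, with rim tori and without simple type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Four-manifolds are smooth, compact, connected and oriented. For closed $M$ and $w\in H^2(M;\mathbb Z)=H_2(M;\mathbb Z)$, let $\mathcal D^w_M$ be the Donaldson invariant on $\mathbb A(M)=\mathrm{Sym}^*(H_0\oplus H_2)\otimes\Lambda^*H_1$, with complex coefficients. Let $x$ be the point class, and put $\mathbb D^w_M(z)=\mathcal D^w_M((1+x/2)z)$. We say $M$ has *$w$-simple type* if $\mathcal D^w_M$ vanishes on the ideal $(x^2-4)$.

Let $X_1,X_2$ be closed and contain surfaces of genus $g\ge2$ and square zero, with exteriors $X_i^\circ$. Let
$$X=X_1^\circ\cup_Y X_2^\circ,\qquad Y=\Sigma\times S^1,$$
be any fibre sum. A *rim torus* is a torus $a\times S^1$, where $a\subset\Sigma$ is a simple closed curve. When $b^+=1$, invariants are computed with a long neck along $Y$.

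### Previous results

Muñoz [M1, Theorem 9] computes $\mathbb D_X^w(e^D)$ under four restrictions:

1. $X_1$, $X_2$ and $X$ have simple type.
2. $b_1(X_i)=0$ and $b^+(X_i)>1$.
3. The surfaces are *odd*, that is, they meet some integral class an odd number of times.
4. $D$ is orthogonal to all rim tori.

Because of the last restriction, the theorem determines only certain sums of coefficients of the Donaldson series. Muñoz asks whether $X$ can have basic classes with $|K\cdot\Sigma|<2g-2$ [M1, Remark 14]. He also conjectures a two-term formula for all $D$ [M1, Conjecture 28].

Formulae for all $D$ are known in genus one [MS] and, for odd surfaces and $b_1=0$, in genus two [M0]. In [M2] Muñoz computed the Fukaya–Floer groups of $Y$. He deduced that $X$ is automatically of simple type when $b_1(X_i)=0$ and the surfaces are odd, and he constrained its basic classes. The Fukaya–Floer ring is determined in [M2, M3] only up to unknown power series.

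There are analogous formulae in Seiberg–Witten theory [MST, MW], in Heegaard Floer theory [JM], and in higher rank [DX]. They also sum over rim tori, apart from a refinement for extremal classes [Fi]. To my knowledge, no formula for the whole series was known for $g\ge3$.

### New results

For each word $I\in\{+,-,0,1\}^{g-1}$, §4 constructs explicit caps $P_I,Q_I$ with $\partial P_I=Y=-\partial Q_I$, together with insertions $\pi_I$. It also gives a rule extending $w$ and, linearly, $D$ over the caps.

**Theorem A.** *Suppose that $w|_Y\neq0$ mod $2$ and that some rim torus is nonzero in $H_2(X;\mathbb Q)$. Then $X$ has $w$-simple type. For all $z_i\in\mathbb A(X_i^\circ)$,*
$$\mathbb D^w_X(z_1z_2e^D)=\sum_I\frac{\mathbb D^w_{X_1^\circ\cup Q_I}(z_1\pi_Ie^D)\;\mathbb D^w_{P_I\cup X_2^\circ}(\pi_Iz_2e^D)}{\Delta_I(D)}\tag{1}$$
*as series on the whole of $H_2(X)$. Here $\Delta_I$ is the explicit product (6) of exponential and hyperbolic functions.*

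A suitable $w$ and rim torus exist in each of the following cases.

* **The surfaces are odd and $b_1(X_1)+b_1(X_2)<2g$.** An odd multiple of the meridian bounds on both sides, which gives $w$. Some nonzero class of $H_1(\Sigma;\mathbb Q)$ also bounds on both sides, which gives a class pairing nontrivially with a rim torus.
* **$H_1(X_i;\mathbb Z)=0$ and the surfaces are arbitrary**, possibly even or null-homologous. The groups $H_1(X_i^\circ;\mathbb Z)$ are cyclic, so a primitive class of $H_1(\Sigma;\mathbb Z)$ bounds on both sides. This gives a class $w$ meeting a rim torus once.

Thus Theorem A imposes none of the four restrictions. It does not cover sums in which all rim tori are rationally null-homologous.

For classes orthogonal to the rim tori, we also obtain a formula in terms of the $X_i$ themselves. Put
$$\kappa=\Sigma-D\cdot\Sigma\in\mathbb A,\qquad m(r)=\left\lfloor\tfrac{g-1-|r|}{2}\right\rfloor\quad(|r|<g).$$
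Choose a polynomial $u$ with $u\equiv2$ mod $(x-2)^g$ and $u\equiv0$ mod $(x+2)^g$. Choose $v_r$ with $v_r\equiv\delta_{rs}$ mod $(\kappa-2s)^g$ for all $|s|<g$. Define
$$\Phi_{M,r}(D)=\mathcal D^w_M\big(u(x)\,v_r(\kappa)\,(x^2-4)^{m(r)}e^D\big).$$

**Theorem B.** *Suppose that the surfaces are odd and that both maps $H_1(\Sigma;\mathbb Q)\to H_1(X_i;\mathbb Q)$ vanish. Let $w,D$ be cycles meeting $Y$ in multiples of $\mathrm{pt}\times S^1$, with $w\cdot\Sigma$ odd. Cap their halves by meridian discs to obtain $w_i,D_i$ in $X_i$. With the homology orientations of [M1], and writing $r=g-1-2j$,*
$$\mathbb D^w_X(e^D)=\sum_{j=0}^{g-1}(-1)^{j+1}\binom{g-1}{j}2^{8|r|-g-1}\,h_r(D\cdot\Sigma)\,\Phi_{X_1,r}(D_1)\,\Phi_{X_2,r}(D_2).\tag{2}$$
*Here $h_r(t)$ is $e^{2t}$, $4\cosh^2t$ or $e^{-2t}$ according as $r>0$, $r=0$ or $r<0$.*

No simple type is assumed, and $b^+(X_i)=1$ is allowed. For summands of simple type only $j=0$ and $j=g-1$ survive, and (2) reduces to [M1, Theorem 9]. All the terms are nonzero for the rational surface used in §6. Formula (2) is a Donaldson counterpart of the Seiberg–Witten formula in [MW], which excludes $r=0$.

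Finally, we settle Muñoz's question and conjecture. Let $B_g$ and $C_g=B_g\#_\Sigma B_g$ be the manifolds of [M1], recalled in (Q2). Write $\mathbb D^\pm$ for the part of $\mathbb D^w(e^D)$ coming from basic classes with $K\cdot\Sigma=\pm(2g-2)$.

**Corollary C.**

*(a) If $b_1(X_i)=0$, the surfaces are odd and $w\cdot\Sigma$ is odd, then for all $D\in H_2(X)$,*
$$\mathbb D^\pm_X\,\mathbb D^\pm_{C_g}=\mathbb D^\pm_{X_1\#_\Sigma B_g}\,\mathbb D^\pm_{B_g\#_\Sigma X_2}.$$
*Here $w$ and $D$ are extended by any fixed chains in the two copies of $B_g^\circ$.*

*(b) Let $g\ge3$, $|r|<g-1$ and $r\equiv g-1\pmod2$. There is a fibre sum satisfying all the hypotheses of [M1, Theorem 9], with $b^+(X_i)$ odd, that has a basic class with $K\cdot\Sigma=2r$.*

So a two-term formula does compute the extremal classes, but [M1, Conjecture 28] fails in every genus $g\ge3$.

The method of determining a gluing pairing from examples comes from [MS, M1]. Our caps combine the cut-and-reglue construction in Floer's excision theorem [BD1, KM2] with the capping used in link surgery [FS2].

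## 2. Quoted results

**(Q1) Structure theorem** [KM1]. Call a closed manifold $M$ *standard* if $b_1=0$, $b^+>1$, and it has $w$-simple type for one, hence every, $w$. There is then a finite sum $S_M(D)=\sum a_Ke^{K\cdot D}$ such that, for every $w$,
$$\mathbb D^w_M(e^D)=i^{w^2}e^{D^2/2}S_M\big(D+\tfrac{\pi i}{2}w\big).\tag{3}$$
With $d_0=-w^2-\frac32(1+b^+)$, one also has
$$\mathcal D^w_M(e^{D+px})=\tfrac12e^{2p}\,\mathbb D^w_M(e^D)+\tfrac12i^{-d_0}e^{-2p}\,\mathbb D^w_M(e^{iD}).\tag{4}$$
If $b^+$ is even, all invariants vanish and $S_M=0$.

**(Q2) Examples.** For $n\ge2$, the elliptic surface $E(n)$ with fibre $F$ has $S=\pm\sinh^{n-2}(F\cdot D)$ [KM1, FS1].

The fibre exteriors $E=E(1)\setminus\nu F$ and $N=E(2)\setminus\nu F$ are simply connected. Every orientation-preserving diffeomorphism of $\partial E$ extends over $E$ [GS, §8.3].

The manifold $B_g=E(g)\#g\overline{\mathbb{CP}}{}^2$ contains a genus $g$ surface of square zero meeting a fibre once. Its double $C_g$ has exactly two basic classes $\pm K$, where $K\cdot\Sigma=2g-2$. Their coefficients have absolute value $2^{3g-5}$ [M1, Definition 25, Proposition 27].

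**(Q3) Gluing** ([BD2], [M2, §3], [DX]). Let $Y=\Sigma\times S^1$, of any genus. Fix integral $1$-cycles $\omega,\delta$ with $[\omega]\ne0$ mod $2$.

A *left piece* $\mathbf p=(P,w_P,D_P,z_P)$ consists of a homology-oriented manifold with boundary $Y$, two $2$-chains with boundaries $\omega$ and $\delta$, and an insertion $z_P\in\mathbb A(P)[t]$. *Right pieces* have the opposite boundaries. Put
$$[\mathbf p,\mathbf q]=\mathcal D^{w_P+w_Q}_{P\cup Q}\big(z_Pz_Qe^{t(D_P+D_Q)}\big),\qquad(\mathbf p,\mathbf q)=[(1+x/2)\mathbf p,\mathbf q].$$
We may assume $\delta$ is an embedded loop: adding a chain in $Y$ to all left chains and subtracting it from all right chains changes no closed class.

Let $C$ be the $\mathbb Z/8$-graded instanton complex of $(Y,\omega)$, with homology $\mathcal I$. There is a differential $\partial_0+t\partial_1+\cdots$ on $C[[t]]$, where $\partial_0$ is Floer's differential and $\partial_1$ induces $\mu(\delta)$. Left pieces define cycles, right pieces define cocycles, and $[\ ,\ ]$ is their pairing. For $a\in H_*(Y)$, the operator $\mu(a)$ multiplies the insertion by $a$.

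Let $\mathcal F$ be the homology of this complex over $\mathbb K=\mathbb C((t))$. Then
$$\operatorname{rank}_{\mathbb K}[\ ,\ ]\le\dim_{\mathbb K}\mathcal F\le\dim H(\mathcal I,\mu(\delta)).$$

Muñoz's $\mathbb Z/4$-graded complex is one eigenspace of a degree four involution of $C$. Multiplication by $e^{\pi ij/4}$ in degree $j$, with $\deg t=2$, exchanges the two eigenspaces. It preserves the differential and the $\mu$-operators up to scalars. Our dimensions are therefore twice his.

**(Q4) A basis** ([M1, Lemma 21], [M2, §§4–5]). Suppose $\omega\equiv\mathrm{pt}\times S^1$ mod $2$. Let $\psi_1,\dots,\psi_{2g}$ be a symplectic basis of $H_1(\Sigma)$, put $\theta=\sum\psi_i\psi_{g+i}$, and let $\Lambda^k_0$ denote the primitive $k$-forms.

The relative invariants of $\Sigma\times D^2$ present Muñoz's group $HF_g$ as a quotient of $\mathbb A(\Sigma)$, of dimension $g4^{g-1}$. It is the direct sum of the images of $\Lambda_0^k\cdot\mathbb C[\Sigma,x,\theta]$. The $k$-th summand has basis
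$$\xi\,\Sigma^ax^b\theta^c,\qquad a+b+c<g-k,$$
where $\xi$ runs through a basis of $\Lambda^k_0$. If $\delta$ is a multiple of $\mathrm{pt}\times S^1$, the same elements form a basis of his Fukaya–Floer group.

One further result, needed only for Theorem B, is quoted in §6.

## 3. The rank of the gluing pairing

**Lemma 1.** *Suppose that $g=1$, or that $\delta$ has nonzero image in $H_1(\Sigma;\mathbb Q)$. Then $[\ ,\ ]$ has rank at most $2\cdot4^{g-1}$.*

*Proof.* First suppose that $\omega$ has nonzero image in $H_1(\Sigma;\mathbb Z/2)$; compare [BD1]. After a bundle automorphism of $Y$, it is congruent to a nonseparating curve in $\Sigma\times\mathrm{pt}$. The critical points are then conjugacy classes of tuples $(A_k,B_k,J)$ of unit quaternions such that $\prod[A_k,B_k]=1$, the element $J$ anticommutes with $B_1$, and $J$ commutes with the other generators.

Conjugate so that $J=\mathbf i$ and $B_1=\mathbf j$. This leaves only central conjugations. The other generators lie in $U(1)$, and the relation becomes $A_1^2=1$. The critical set thus consists of two tori of dimension $2g-2$.

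The adjoint local system splits as a nontrivial real line system $\ell$ pulled back from $\Sigma$, and a plane on which $J$ acts by $-1$. The latter is acyclic. Hence $H^1(Y;\mathrm{ad})=H^1(\Sigma;\ell)$ has dimension $2g-2$, and the tori are Morse–Bott. It follows that $\dim\mathcal I\le2\cdot2^{2g-2}$.

Otherwise $\omega\equiv\mathrm{pt}\times S^1$. This case is studied in [M2, §6], and we derive the bound from (Q4). It is immediate for $g=1$. In general $\mu(\mathrm{pt}\times S^1)=0$, because this circle bounds in $\Sigma\times D^2$. We may therefore take $\mu(\delta)$ to be a nonzero multiple of $\psi_1$.

Let $\eta$ run through a basis of the primitive $k$-forms not involving $\psi_1,\psi_{g+1}$. Let $y=\Sigma^ax^b\theta^c$ with $a+b+c<g-1-k$. The image of $\psi_1$ contains
$$\psi_1\eta\,y\qquad\text{and}\qquad\psi_1\psi_{g+1}\eta\,y.$$
The forms $\eta$, $\psi_1\eta$ and $\psi_1\psi_{g+1}\eta-\theta\eta/(g-k)$ are primitive. So the lowest components of the displayed elements in the decomposition (Q4) are $\psi_1\eta y$ and $\eta\theta y/(g-k)$. These are linearly independent. Thus $\psi_1$ has rank at least $2\dim HF_{g-1}$, and
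$$\dim H(HF_g,\psi_1)\le g4^{g-1}-4(g-1)4^{g-2}=4^{g-1}.\qquad\square$$

**Lemma 2.** *In the setting of Lemma 1, let $\mathbf p_I,\mathbf q_I$ be $4^{g-1}$ left and right pieces with insertions in $(\mathrm{Sym}^*H_2)[t]$. Suppose every $P_I\cup Q_J$ is standard and $(\mathbf p_I,\mathbf q_J)=\delta_{IJ}\Delta_I(t)$, with $\Delta_I\ne0$. Then for all pieces,*
$$[(x^2-4)\mathbf p,\mathbf q]=0,\qquad(\mathbf p,\mathbf q)=\sum_I\frac{(\mathbf p,\mathbf q_I)(\mathbf p_I,\mathbf q)}{\Delta_I}.$$

*Proof.* For an insertion $z$, obtain $z'$ by substituting $t\mapsto it$ and $h\mapsto-ih$ for $h\in H_2$. Define $\mathbf p_I^+$ and $\mathbf p_I^-$ by replacing $z$ with $\frac{2+x}4z$ and $\frac{2-x}4z'$ respectively. Define $\mathbf q_I^\pm$ likewise.

By (4), the matrix of $[\ ,\ ]$ on these pieces is diagonal, with nonzero entries $\frac12\Delta_I(t)$ and $\frac12i^{-d_0}\Delta_I(it)$. Its size equals the bound in Lemma 1. Adding any row and column therefore gives a singular matrix, which means that
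$$[\mathbf p,\mathbf q]=\sum_{I,\pm}\frac{[\mathbf p,\mathbf q_I^\pm]\,[\mathbf p_I^\pm,\mathbf q]}{[\mathbf p_I^\pm,\mathbf q_I^\pm]}.\tag{5}$$
By simple type of $P_J\cup Q_I$, the piece $(x\mp2)\mathbf q_I^\pm$ pairs to zero with all $\mathbf p_J^+$ and $\mathbf p_J^-$. By (5), it pairs to zero with every left piece. The class $x$ can be moved across the neck, so applying (5) to $(x^2-4)\mathbf p$ and to $(1+x/2)\mathbf p$ proves both claims. $\square$

We next recover the genus one formulae (compare [MS]) in the form we need.

**Lemma 3.**

*(a) If a closed manifold contains a square zero torus $T$ with $w\cdot T$ odd, then it has $w$-simple type.*

*(b) Let $M$ be a fibre sum of standard manifolds $M_1,M_2$ along square zero tori, each met once by an integral class. If $D$ meets the neck in a multiple of the meridian and has capped halves $D_1,D_2$, then*
$$S_M(D)=\pm S_{M_1}(D_1)\,S_{M_2}(D_2)\sinh^2(T\cdot D).$$

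*(c) For any oriented gluing of two copies of $N$, with fibres $F_1,F_2$, and for every $D$,*
$$S_{N\cup N}(D)=\pm\sinh(F_1\cdot D)\sinh(F_2\cdot D).$$

*Proof.* Every cycle in $T^3$ bounds in $E$, and $E\cup E=E(2)$. So Lemma 2 applies with $g=1$ and the single cap $E$. This proves (a), and shows that $(\ ,\ )$ has rank one.

Put $A=T^2\times D^2$. Rank one gives
$$(M_1^\circ,M_2^\circ)(N,A)(A,N)=(M_1^\circ,A)(A,M_2^\circ)(N,N),$$
$$(N,N)(E,E)=(N,E)(E,N).$$
In the first identity take $\omega$ to be the meridian and use the usual gluings, so that $N\cup A=E(2)$ and $N\cup N=E(4)$. In the second take any primitive $\omega$ and the given gluing. By (Q2), $N\cup E=E(3)$ for every gluing, and its fibre is that of $N$.

Now substitute (3). The factors $i^{w^2}e^{D^2/2}$ cancel by additivity of intersection numbers. This gives (b) and (c) at $D+\frac{\pi i}2w$. Since $w$ lies in the linear space of permitted classes, we may translate back. $\square$

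We will use the following consequence. Suppose $H_1(P;\mathbb Z)=H_1(Q;\mathbb Z)=0$ and $P,Q$ are glued along $\Sigma\times S^1$. Every loop in the neck bounds on both sides. So the rim torus of a nonseparating curve is met once by an integral class, and together with $\Sigma$ it spans an isotropic plane. Hence $b^+>1$, and *$P\cup Q$ is standard*.

## 4. The caps

### Genus two blocks

Write the genus two surface as $T_1\#T_2$, with nonseparating curves $a'\subset T_1$ and $a''\subset T_2$. Let $e$ be a band sum of parallel copies of these curves, disjoint from $a'\cup a''$ and crossing the connected sum circle twice. Let $\tau$ be the Dehn twist along $e$.

The boundary sum $V=(T_1\times[0,1])\natural(T_2\times[0,1])$ has boundary components $T_1\#T_2$, $T_1$ and $T_2$. Define
$$L_+=L_-=B_2^\circ,\qquad L_0=(V\times S^1)\cup E\cup E,$$
where the copies of $E$ fill in $T_1\times S^1$ and $T_2\times S^1$. Let $L_1$ be $L_0$ with its boundary reparametrised by $\tau\times\mathrm{id}$. All four blocks have $H_1(\,\cdot\,;\mathbb Z)=0$. The number $\chi+\sigma$ is $10$ for $L_\pm$ and $8$ for $L_0,L_1$.

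A bar denotes the same oriented manifold with its boundary parametrisation composed with a reflection of $S^1$. This turns a left piece into a right piece. In particular $L_\pm\cup\bar L_\pm=C_2$.

**Lemma 4.** *Let $M=L_\alpha\cup\bar L_\beta$. If exactly one of $\alpha,\beta$ is a sign, or if $\alpha=\beta\in\{0,1\}$, then $S_M=0$. If $\{\alpha,\beta\}=\{0,1\}$, then*
$$S_M(D)=\pm\sinh\big((a'\times S^1)\cdot D\big)\sinh\big((a''\times S^1)\cdot D\big).$$

*Proof.* If exactly one index is a sign, then $b^+=(10+8)/2-1=8$ is even.

In the other cases $M$ is $W\times S^1$ with four copies of $E$ attached, where $W$ is a union of two copies of $V$. If $\alpha=\beta$, then
$$W=(T_1\times[-1,1])\#(T_2\times[-1,1]).$$
So $M$ contains a separating $S^2\times S^1$ whose circle factor bounds on both sides. Choose $w$ with $w\cdot S^2=1$. There are no flat connections on this neck, so $\mathcal D^w_M=0$ and hence $S_M=0$.

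If $\{\alpha,\beta\}=\{0,1\}$, then $W$ is obtained from that connected sum by an integral surgery on the composite knot $e=a'\#a''$. The exterior of a composite knot is the union of the exteriors of its summands and $\Pi\times S^1$, where $\Pi$ is a pair of pants and the circle is the meridian. An integral slope meets this circle once, so filling turns $\Pi\times S^1$ into $T^2\times[0,1]$.

Thus $W$ is the union along a torus of the exteriors of $a'$ and $a''$ in the thickened tori. These exteriors are $a'\times\Pi$ and $a''\times\Pi$. By the extension property of $E$,
$$(a'\times S^1\times\Pi)\cup E\cup E\cong N,$$
with fibre $a'\times S^1$, and similarly for $a''$. Now apply Lemma 3(c). $\square$

### Higher genus

Take copies $\Sigma^{(1)},\dots,\Sigma^{(g-1)}$ of the genus two surface. For $2\le k\le g-1$, identify an annulus around $a''\subset\Sigma^{(k-1)}$ with an annulus around $a'\subset\Sigma^{(k)}$. Use an orientation-reversing map that matches the oriented cores. Deleting the interiors of the identified annuli leaves a closed connected oriented surface of Euler characteristic $2-2g$. This is our model for $\Sigma$.

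It contains curves $a_1,\dots,a_g$, where $a_k$ and $a_{k+1}$ are parallel to the curves $a'$ and $a''$ of $\Sigma^{(k)}$. Put $R_k=a_k\times S^1$.

Define $P_I$ by gluing $L_{I_1},\dots,L_{I_{g-1}}$ along these annuli times $S^1$. Then $\partial P_I=Y$ and $H_1(P_I;\mathbb Z)=0$. Let $I^*$ be obtained from $I$ by exchanging $0$ and $1$, and put $Q_I=\bar P_{I^*}$.

Let $\Sigma_k$ be a copy of $\Sigma^{(k)}\times\mathrm{pt}$ pushed into the $k$-th block. These surfaces are disjoint, have square zero, and sum to $[\Sigma]$ in the cap. On either $P_I$ or $Q_I$, define
$$\kappa_k=\Sigma_k-D\cdot\Sigma_k,\qquad\pi_I=\prod_{k:\,I_k=\pm}\frac{2\pm\kappa_k}{4}.$$

**Choice of model.** In Theorem A we identify $\Sigma$ with the model in any way that makes all $R_k$ nonzero in $H_2(X;\mathbb Q)$. Such an identification exists. The model has a class $b$ with $b\cdot a_k=1$ for all $k$, obtained by adding cycles in the $\Sigma^{(k)}$ that cross $a'$ and $a''$ once each. By hypothesis, some class of $H_2(X)$ meets $Y$ in a cycle with nonzero projection to $H_1(\Sigma)$. A diffeomorphism of $\Sigma$ carries this projection to a multiple of $b$, and the class then pairs nontrivially with every $R_k$.

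**Extension of classes.** Fix a transverse arc in each identified annulus. The two boundary tori of such an annulus times $S^1$ together separate $Y$. So any $1$-cycle is homologous to one that crosses them only at the endpoints of the arc, with opposite multiplicities. Closing up with multiples of the arcs, we can write this representative as $\delta=\sum\delta_k$. Here $\delta_k$ is a cycle in $\Sigma^{(k)}\times S^1$, and the arcs cancel in the sum.

Represent an integral class $D\in H_2(X)$ by a cycle meeting $Y$ in such a $\delta$. In each possible $k$-th block choose a chain with boundary $\delta_k$ (for left caps) or $-\delta_k$ (for right caps). Do this for a basis of $H_2(X;\mathbb Q)$ and extend linearly. Do the same for $w$.

This defines classes, still written $D$ and $w$, on $X_1^\circ\cup Q_I$, on $P_I\cup X_2^\circ$ and on $P_I\cup Q_J$. It also defines classes $D^{(k)}$ on $M_k=L_{I_k}\cup\bar L_{J_k^*}$.

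Put $s_k=\sinh(R_k\cdot D)$ if $w\cdot R_k$ is even, and $s_k=\cosh(R_k\cdot D)$ if it is odd. Define
$$\Delta_I(D)=e^{D^2/2}\prod_{k=2}^{g-1}s_k^2\prod_{k:\,I_k=\pm}2e^{\pm K\cdot D^{(k)}}\prod_{k:\,I_k\in\{0,1\}}s_ks_{k+1}.\tag{6}$$
Here $D^2$ is computed in $P_I\cup Q_I$, and $K$ is the basic class of $C_2$ from (Q2).

**Lemma 5.** *The homology orientations of the $Q_I$ can be chosen so that*
$$\mathbb D^w_{P_I\cup Q_J}(\pi_I\pi_Je^D)=\delta_{IJ}\,\Delta_I(D).$$
*An additional insertion of $\kappa$ multiplies this by $2r(I)$, where $r(I)$ is the number of plus signs in $I$ minus the number of minus signs.*

*Proof.* Assemble $P_I\cup Q_J$ in a different order. First glue each left block to the corresponding right block, away from the identified annuli times $S^1$. The result is $M_k$ slit open along those regions, which is the exterior of the corresponding rim tori. Their meridians are the doubled transverse arcs, and the remaining gluings match these meridians.

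Thus $P_I\cup Q_J$ is the iterated fibre sum of $M_1,\dots,M_{g-1}$ along the tori $R_2,\dots,R_{g-1}$. By the observation after Lemma 3, at each stage both summands are standard and the tori are met once by integral classes.

The cycles $D$ and $w$ meet each torus neck in a multiple of the meridian. The surfaces $\Sigma_k$ of either cap miss these necks. On the complex span of all these classes, Lemma 3(b) gives
$$S_{P_I\cup Q_J}(D)=\pm\prod_{k=1}^{g-1}S_{M_k}(D^{(k)})\prod_{k=2}^{g-1}\sinh^2(R_k\cdot D).$$

By (3), inserting $\kappa_k$ differentiates $S$ along $\Sigma_k$. This affects only the factor $S_{M_k}$. If $I_k,J_k$ are both signs, then $M_k=C_2$, and $(2\pm\kappa_k)/4$ selects the term $e^{\pm K\cdot D^{(k)}}$. The two selections give zero unless $I_k=J_k$. In every other case, Lemma 4 shows that the factor vanishes unless $I_k=J_k\in\{0,1\}$. It then equals $\pm\sinh(R_k\cdot D)\sinh(R_{k+1}\cdot D)$, which is killed by $\kappa_k$.

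Applying (3) yields (6) up to a power of $i$. Donaldson invariants are rational, so this power is a sign, which we absorb into the homology orientation of $Q_I$. The last assertion follows from $\kappa=\sum\kappa_k$. $\square$

These are the orientations used in Theorem A.

## 5. Proofs of Theorem A and Corollary C

**Theorem A.** Let $D$ be an integral combination of the chosen basis, with $R_k\cdot D\ne0$ for all $k$. Such classes are Zariski dense in $H_2(X;\mathbb C)$. The cycle $\delta=D\cap Y$ satisfies the hypothesis of Lemma 1, and $\Delta_I(tD)\neq0$.

By Lemma 5, the caps satisfy the hypotheses of Lemma 2. This proves (1) on the line $tD$. After clearing denominators, each homogeneous part of (1) is a polynomial identity in $D$, so it holds everywhere.

Lemma 2 also gives $\mathcal D^w_X((x^2-4)z_1z_2e^{tD})=0$. The groups $H_1(X_i^\circ)$ generate $H_1(X)$, so the elements $z_1z_2D^n$ span $\mathbb A(X)$. Hence $X$ has $w$-simple type. $\square$

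The proof shows that $(\ ,\ )$ has rank exactly $4^{g-1}$ for these $\delta$. So no bilinear formula valid for all pieces has fewer terms than (1).

**Corollary C(a).** All four manifolds are standard by Theorem A. Let $f_\pm$ be a polynomial equal to $1$ at $\pm(2g-2)$ and to $0$ at the other even integers of $[2-2g,2g-2]$. By Lemmas 2 and 5, the piece $(\kappa-2r(I))\mathbf q_I$ is null for $(\ ,\ )$. So inserting $f_\pm(\kappa)$ extracts $\mathbb D^\pm$, and leaves only the term $I=(\pm,\dots,\pm)$ in (1).

The resulting pairing has rank one. Its $2\times2$ minor with rows $X_1^\circ,B_g^\circ$ and columns $X_2^\circ,\bar B_g^\circ$ therefore vanishes. This proves (a) for generic $D$, and hence for all $D$. $\square$

**Corollary C(b).** Put $d=g-1-|r|$, which is even and positive. Let $I$ have $d$ zeros, with its other $|r|$ entries equal to the sign of $r$. Set
$$X_1=P_I\cup(\Sigma\times D^2),\qquad X_2=(\Sigma\times D^2)\cup Q_I.$$
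Then $H_1(X_i;\mathbb Z)=0$. The surface $\Sigma$ is odd, because its meridian bounds in the cap.

The double of a cap is a torus sum of the doubles of its blocks. Hence each cap has $\chi+\sigma=10|r|+8d$, and
$$b^+(X_i)=4|r|+3d-1.$$
This number is odd and greater than one.

Consider the torus $T_1\times\mathrm{pt}$ in a block $L_0$ or $L_1$. It is met once by a closed cycle made of a chain in $E$ bounding $\mathrm{pt}\times S^1$, an arc times $S^1$ in $V\times S^1$, and a meridian disc of $\Sigma$. So $X_i$ has simple type by Lemma 3(a).

The fibre sum $X=P_I\cup Q_I$ is standard, and all $R_k$ are nonzero in it. By Lemma 5 it has a basic class with $K\cdot\Sigma=2r$. $\square$

## 6. Proof of Theorem B

We show that a single rational surface supplies all the relevant relative invariants, and then compute with it.

### The test surface

Let $Z$ be the double cover of $\mathbb P^1\times\mathbb P^1$ branched along a generic curve of bidegree $(2g+2,2)$. The two projections have fibres $\Sigma$, of genus $g$, and $G$, of genus zero. The ruling by $G$ has $4g+4$ singular fibres. Choose a component $E_l$ of each. Then
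$$\Sigma\cdot G=2,\qquad\Sigma\cdot E_l=1,\qquad K_Z=(g-1)G-\Sigma,\qquad\sigma(Z)=-4g-4.$$
The double $Z\#_\Sigma Z$ is the double cover branched in bidegree $(2g+2,4)$. It is $E(g+1)$, and its elliptic fibre $F$ is the double of $G$ [GS, §7.3].

Choose $w$ on $Z$ with $w\cdot G$ odd. By adding a multiple of $E_1$, give $w\cdot\Sigma$ the odd value it has in $X$. The invariants in the chamber of $G$ vanish [GZ]. Those in the chamber of $\Sigma$ are given by the following result.

**(Q5) The Göttsche–Zagier structure theorem** ([GZ, §4], written as a residue). There are power series $U,A,T,L$ in $q$, with
$$U=2+64q+\cdots,\qquad A(0)\ne0,\qquad T(0)=L(0)=1,$$
such that for every polynomial $f$,
$$\mathcal D^w_Z(f(x)e^D)=\Omega(f(x);D)+i^{-d_0}\,\Omega(f(-x);iD),$$
where
$$\Omega(f;D)=\operatorname*{Res}_{q=0}\ f(U)\,A\,e^{TD^2/2}\sum_W\epsilon(W)\,q^{(\sigma(Z)-W^2)/8}\,e^{L\,W\cdot D}\,dq.\tag{7}$$
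The sum runs over characteristic classes, and
$$\epsilon(W)=(-1)^{(w^2+w\cdot W)/2}\big(\mathbf 1_{W\cdot\Sigma\ge0}-\mathbf 1_{W\cdot G\ge0}\big).$$
The classes orthogonal to $\Sigma$ or to $G$ form geometric series, which are summed in closed form.

In [GZ] this is deduced from Göttsche's wall-crossing formula, which at that time rested on the Kotschick–Morgan conjecture. For walls in the ample cone of a simply connected projective surface, the formula follows from [GNY] together with [Mo]; see the introduction of [GNY]. The agreement of the virtual and gauge-theoretic invariants is proved in [KT]. Only such walls are crossed here, since $a\Sigma+bG$ is ample for $a,b>0$.

**Lemma 6.** *The part of (7) with $W\cdot\Sigma=2r$ contributes only if $|r|<g$, and its pole has order at most $m(r)+1$. For generic $D$ with a prescribed value $D\cdot\Sigma\ne0$, all the series $\Phi_{Z,r}(tD)$ are nonzero. If $r\equiv g-1\pmod2$, then*
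$$\Phi_{Z,r}(D)^2=4A(0)^2\,2^{16m(r)}\,\frac{e^{D^2+2rG\cdot D}}{h_r(D\cdot\Sigma)}.\tag{8}$$

*Proof.* Write $W\cdot G=2s$. If $s=0$, then $W$ is a combination of $G$ and the $E_l$, with odd coefficient on every $E_l$. So $W^2\le\sigma(Z)$, and there is no pole.

Otherwise $\epsilon(W)\ne0$ forces $r\ge0>s$ or $s>0>r$. The projection of $W$ to the span of $G$ and $\Sigma$ is $rG+s\Sigma$, and the orthogonal complement is negative definite. Hence $W^2\le4rs\le-4|r|$. The pole order is an integer, so
$$\frac{W^2-\sigma(Z)}8\le\left\lfloor\frac{g+1-|r|}2\right\rfloor.$$
This proves the first assertion.

The bound is attained for each $|r|<g$:

* If $r\equiv g-1$ and $r\ne0$, the only extremal class is $rG-\operatorname{sgn}(r)\Sigma$.
* If $r=0\equiv g-1$, the extremal classes are $-(2k+1)\Sigma$ for $k\ge0$. Their signs alternate, so their exponentials sum to $\pm1/(2\cosh(D\cdot\Sigma))$.
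* If $r\not\equiv g-1$, one of the classes $\pm((|r|+1)G-\Sigma-2E_1)$ is extremal.

On the part with $W\cdot\Sigma=2r$, the insertions $x$, $\kappa$ and $x^2-4$ multiply the integrand by $2+O(q)$, $2r+O(q)$ and $256q+O(q^2)$ respectively. Therefore
$$\Phi_{Z,r}(D)=2A(0)\,2^{8m(r)}e^{D^2/2}\sum_{W\text{ extremal}}\epsilon(W)e^{W\cdot D}.$$
This gives (8). In all cases the sum is a nonempty finite signed sum of distinct exponentials, divided by $1+e^{-2D\cdot\Sigma}$ if $r=0$. It is nonzero on the line $tD$ whenever the finitely many numbers $W\cdot D$ are distinct. $\square$

### Spanning and comparison

By density, it suffices to prove (2) on lines $tD$ with $D$ integral and $D\cdot\Sigma\ne0$. Choose a generic integral class $D_Z$ on $Z$ with the same intersection number with $\Sigma$.

Let $\mathcal N\subset\mathcal F$ be the common kernel of the $\mu(\psi_i)$. Reflection of $S^1$ identifies $\mathcal F$ with its dual, so $\mathcal N$ is dual to $\mathcal F/\sum\psi_i\mathcal F$. By (Q4),
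$$\dim\mathcal N\le2\binom{g+1}2=g(g+1).$$
The relative invariant of $X_1^\circ$ lies in $\mathcal N$, because $H_1(\Sigma;\mathbb Q)$ dies in $H_1(X_1^\circ;\mathbb Q)=H_1(X_1;\mathbb Q)$. So does the cyclic $\mathbb K[x,\kappa]$-module generated by the relative invariant of $Z^\circ$.

Consider the functional $z\mapsto\mathcal D^w_Z(ze^{tD_Z})$ on $\mathbb K[x,\kappa]$. It factors through this cyclic module. By (7) and Lemma 6, it is a sum of functionals supported at the distinct points
$$(x,\kappa)=(2,\,2r)\quad\text{and}\quad(-2,\;2ri-2tD\cdot\Sigma),\qquad|r|<g.$$
Both summands indexed by $r$ are nonzero on $(x^2-4)^{m(r)}$. So the module has length at least $m(r)+1$ at each of these two points. Its dimension is thus at least
$$2\sum_{|r|<g}(m(r)+1)=g(g+1).$$
Hence it equals $\mathcal N$. The same holds for right pieces.

Both sides of (2) are bilinear in the two relative invariants, since $\Phi$ is obtained by pairing with a fixed piece $\Sigma\times D^2$. It is therefore enough to consider two copies of $Z^\circ$, with insertions $z,z'\in\mathbb K[x,\kappa]$.

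After inserting $(x^2-4)^{m(r)}$, the relevant pole in (7) is simple. So the insertion $z$ just multiplies $\Phi_{Z,r}$ by $z(2,2r)$.

On the double, $F\cdot\Sigma=2$, and both $w\cdot F$ and $w^2$ are even. Thus (Q2) gives, with $r=g-1-2j$,
$$\mathbb D^w_{E(g+1)}(zz'e^{tD})=\pm2^{1-g}\sum_{j=0}^{g-1}(-1)^j\binom{g-1}j\,z(2,2r)\,z'(2,2r)\,e^{t^2D_Z^2+2rt\,G\cdot D_Z},$$
where $D$ here denotes the double of $D_Z$. Comparing with (8) and extending bilinearly, we obtain for all $X_1,X_2$ in Theorem B
$$\mathbb D^w_X(e^D)=\lambda\sum_{j=0}^{g-1}(-1)^j\binom{g-1}j2^{-16m(r)}\,h_r(D\cdot\Sigma)\,\Phi_{X_1,r}(D_1)\,\Phi_{X_2,r}(D_2).$$
The constant $\lambda$ is independent of $j$ and of the summands.

Taking $X_1=X_2=B_g$, [M1, Theorem 9] gives $\lambda=-2^{7g-9}$. Since $16m(r)=8(g-1-|r|)$ for these $r$, this is (2). $\square$
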